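# Volume Scaling of Tempering in Disordered Planar Ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** I bound the thermalization time of Simulated and Parallel Tempering, with single-spin Metropolis updates, for the square lattice Ising ferromagnet with quenched bond and site disorder. For any law of the disorder and with high probability over the sample, a system of $N$ spins thermalizes from every initial state in $\exp(C\log^3N)$ steps. This holds for all inverse temperatures up to $\log N$, across the phase transition, and with no assumption on the critical behavior. A bound of quasi-polynomial form is unavoidable in this range: for diluted lattices I prove a lower bound $\exp(c\log^2N)$.

## 1 Introduction

Marinari's lectures [1] present tempering as a way to thermalize disordered systems below a continuous transition. From the acceptance rate of the exchanges they estimate that $N^{(1+\alpha/d\nu)/2}$ temperatures are needed, and they argue that the method slows down only as a power of the volume. They also warn that a good acceptance rate does not guarantee thermalization.

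Here I bound the thermalization time itself, for a class of finite-dimensional models with arbitrarily strong quenched disorder. Section 2 states the results and reduces the upper bound to two properties of blocks of spins. Section 3 proves these properties, and then the lower bound.

## 2 Tempering Methods

Simulated and Parallel Tempering [2] are known to be fast for the mean-field Ising model [3]. The general bounds of [4] require a partition into modes which mix rapidly and whose weights persist upon heating. Recent results cover multimodal potentials and, with a modified family of measures, the mean-field Potts model [5].

On the pure square lattice, local dynamics is polynomial at the critical point [6], and at low temperature with plus boundary conditions [7]. With disorder, however, there are barriers even inside one phase [8], and no suitable partition into modes is known. For tempering in these disordered models I know of no published bound better than $\exp(C(1+\beta)\sqrt N)$, which holds without tempering too [9].

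We will not identify the modes at all. Section 2.2 gives a local criterion, which we apply to the two algorithms in 2.3 and 2.4.

### 2.1 The Model and the Results

Take an $L\times L$ torus and put $N=L^2$, $\ell=\log N$. Throughout, $N$ is large, and $C$ denotes absolute constants. The Hamiltonian is

$$H=\sum_eH_e,\qquad H_{xy}=-J_{xy}\sigma_x\sigma_y,\qquad J_{xy}=\xi_{xy}\eta_x\eta_y .$$

The $\xi$'s and the $\eta$'s are two independent i.i.d. families with values in $[0,1]$. Their laws are arbitrary, so random bonds, bond dilution and site dilution are included. I write $\mathbb P,\mathbb E$ for the disorder and $\mu_\beta\propto e^{-\beta H}$ for the Gibbs measure.

Take a ladder $0=\beta_0<\dots<\beta_M=\beta_*\le\ell$ and write $\mu_k=\mu_{\beta_k}$. Simulated Tempering has equilibrium law $\pi(\sigma,k)=\pi_k\mu_k(\sigma)$. Parallel Tempering has $\pi=\bigotimes_k\mu_k$. One step of either algorithm does the following.

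- With probability $1/2$, do nothing.
- With probability $1/4$, propose to flip a random spin (of a random copy).
- With probability $1/4$, propose $k\to k\pm1$ (or the exchange of a random adjacent pair of copies).

Proposals are accepted by the Metropolis rule. The relaxation time is $\tau=1/\lambda$, where $\lambda$ is the spectral gap.

Call the ladder *admissible* if

$$1\le M\le N^2,\qquad \sum_\sigma\min\bigl(\mu_{k-1}(\sigma),\mu_k(\sigma)\bigr)\ge N^{-1},\qquad \pi_k\ge N^{-3}$$

for all $k$. The last condition concerns only Simulated Tempering.

**Theorem 1.** *For every law of the disorder, with probability at least $1-N^{-10}$, both algorithms satisfy*

$$\tau\le\exp(C\log^3N)$$

*simultaneously for all admissible ladders.*

The ladder may therefore be tuned to the sample. Since $\log(1/\min\pi)\le N^C$, the total variation distance to equilibrium falls below any $\delta\le1/2$ within $\exp(C\log^3N)\log(1/\delta)$ steps, from every initial state.

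**Theorem 2.** *Let $\eta\equiv1$, and let $\xi_e=1$ with probability $\rho\in(1/2,1)$ and $\xi_e=0$ otherwise. There is $c=c(\rho)>0$ such that, with probability tending to one, both algorithms satisfy*

$$\tau\ge\exp(c\log^2N)$$

*for all admissible ladders with $\beta_*=\log N$.*

### 2.2 A Local Criterion

The physical picture has three steps.

1. A valley traps the tempered dynamics if its weight grows much upon cooling.
2. This requires its energy to lie below the equilibrium energy.
3. Suppose that blocks of spins thermalize, and that no boundary condition can lower the energy at their centers. Then there is no such valley.

The first step is the persistence idea of [4]. Analyses of annealing also exploit the fact that only the change of $\mu_\beta$ with $\beta$ needs to be followed [10]. Our criterion is one-sided and holds for every boundary condition. This is what allows an arbitrary initial state.

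Let $\|g\|_\beta^2=\mu_\beta(g^2)$, let $\sigma^{(x)}$ be $\sigma$ flipped at $x$, and put

$$\mathcal D_\beta(g)=\sum_x\mu_\beta\bigl[(g(\sigma^{(x)})-g(\sigma))^2\bigr],\qquad \mathcal V_B(g)=\mu_\beta\bigl[\operatorname{Var}(g\mid\sigma_{B^c})\bigr].$$

**Proposition 3.** *Let $0\le\epsilon\le1\le R$. Suppose that for each $\beta\in[0,\ell]$ and each bond $e$ there is a set of sites $B$ such that*

- *(A) $\mathcal V_B(g)\le R\,\mathcal D_\beta(g)$ for all $g$;*
- *(B) $\mu_\beta(H_e\mid\sigma_{B^c})\ge\mu_\beta(H_e)-\epsilon$ for all $\sigma_{B^c}$.*

*Then, with an absolute constant $C_1$, both algorithms satisfy*

$$1\le N^{C_1}\bigl(\sqrt\epsilon+\sqrt{R\lambda}\bigr)$$

*for every admissible ladder.*

In the proof, $X\lesssim Y$ means $X\le N^CY$, and $\Xi=\sqrt\epsilon+\sqrt{R\lambda}$.

Let $\Delta_e=\mu_\beta(H_e\mid\sigma_{B^c})-\mu_\beta(H_e)$. It has mean zero and lies in $[-\epsilon,2]$, so $\mu_\beta(\Delta_e^2)\le2\epsilon$. For any function $u$,

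$$\operatorname{Cov}_\beta(H_e,u)=\mu_\beta(\Delta_eu)+\mu_\beta\bigl[\operatorname{Cov}(H_e,u\mid\sigma_{B^c})\bigr].$$

For $u=g^2$ the first term is at least $-\epsilon\|g\|_\beta^2$. The second is bounded in modulus by $E\bigl[|g-g'|\,|g+g'|\bigr]$, where $g'$ is the value of $g$ after resampling $B$. This is at most $3\|g\|_\beta\sqrt{\mathcal V_B(g)}$. For $u=g$ we apply Cauchy–Schwarz to both terms. Summing over $e$ and using (A) gives

$$-\operatorname{Cov}_\beta(H,g^2)\lesssim\epsilon\|g\|_\beta^2+\|g\|_\beta\sqrt{R\,\mathcal D_\beta(g)},\tag{1}$$

$$\operatorname{Cov}_\beta(H,g)^2\lesssim\epsilon\|g\|_\beta^2+R\,\mathcal D_\beta(g).\tag{2}$$

The left side of (1) is $\partial_\beta\|g\|_\beta^2$.

We also need the temperatures between two rungs. If $\beta=(1-t)\beta_{k-1}+t\beta_k$, then $\mu_\beta$ is proportional to $\mu_{k-1}^{1-t}\mu_k^t$, whose total mass is at least $1/N$ by admissibility. Hence

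$$\mu_\beta\le N\mu_{k-1}^{1-t}\mu_k^t\le N(\mu_{k-1}+\mu_k).\tag{3}$$

Finally, one flip changes a Gibbs weight by a factor at most $N^8$. So $\mathcal D_\beta$ and the Metropolis Dirichlet form agree up to factors $N^C$, and $\mathcal D_\beta(g)\lesssim\|g\|_\beta^2$.

### 2.3 Simulated Tempering

Let $f=(f_k)$ have mean zero, variance one and Dirichlet form $\lambda$. Subtract the constant $\mu_0(f_0)$. Then

$$\|f_k\|_k\lesssim1,\qquad\mathcal D_k(f_k)\lesssim\lambda,\qquad\sum_\sigma\min(\mu_{k-1},\mu_k)(f_k-f_{k-1})^2\lesssim\lambda.$$

Since $\mu_0$ is a product measure, $\|f_0\|_0^2\le\mathcal D_0(f_0)\lesssim\lambda$.

Fix $k\ge1$. Let $g=f_k$ where $\mu_k\ge\mu_{k-1}$, and $g=f_{k-1}$ elsewhere. The third bound above says that

$$\|g-f_k\|_k^2+\|g-f_{k-1}\|_{k-1}^2\lesssim\lambda.$$

Thus $\|g\|_\beta\lesssim1$ and $\mathcal D_\beta(g)\lesssim\lambda$ at both rungs, and by (3) also between them. Integrating (1) from $\beta_{k-1}$ to $\beta_k$ we find

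$$\|f_k\|_k^2-\|f_{k-1}\|_{k-1}^2\lesssim\Xi.$$

There are at most $N^2$ such steps. So $1=\operatorname{Var}_\pi f\le\max_k\|f_k\|_k^2\lesssim\Xi$, as required.

### 2.4 Parallel Tempering

Here heating one copy means cooling another, and (2) will control the effect.

Let $f(\sigma^0,\dots,\sigma^M)$ have variance one and Dirichlet form $\lambda$. Fix $k$, and put

$$z=(\sigma^{k+1},\dots,\sigma^M),\qquad \tilde f=f-\pi(f\mid z),\qquad v_j=\pi\bigl[\pi(\tilde f\mid\sigma^j,z)^2\bigr]\quad(j\le k).$$

The number $v_k$ is the $k$-th term in the martingale decomposition of $\operatorname{Var}_\pi f=1$. As before, $v_0\lesssim\lambda$. It therefore suffices to prove $v_j-v_{j-1}\lesssim\Xi$ for $1\le j\le k$. All norms and forms below include an average over $z$.

Let $F(s,s')=\pi(\tilde f\mid\sigma^{j-1}=s,\ \sigma^j=s',\ z)$ and $\nu=\mu_{j-1}\otimes\mu_j$. Define a symmetric function $G$ by evaluating $F$ on whichever of $(s,s')$ and $(s',s)$ has the larger $\nu$-weight, breaking ties by a fixed order. Jensen's inequality and the exchange part of the Dirichlet form give

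$$\nu[(G-F)^2]\le\sum_{s,s'}\min\bigl(\nu(s,s'),\nu(s',s)\bigr)\bigl(F(s,s')-F(s',s)\bigr)^2\lesssim\lambda.\tag{4}$$

Consequently $\nu(G^2)\lesssim1$, and the single-flip forms of $G$ under $\nu$, in either variable, are $\lesssim\lambda$.

For $\beta\in[\beta_{j-1},\beta_j]$ put $\beta'=\beta_{j-1}+\beta_j-\beta$. The first inequality in (3) gives

$$\mu_\beta(s)\mu_{\beta'}(s')\le N^2\bigl(\nu(s,s')+\nu(s',s)\bigr).$$

As $G$ is symmetric, the same bounds on its norm and forms hold under $\mu_\beta\otimes\mu_{\beta'}$.

Now let $g_\beta(s)=\mu_{\beta'}[G(s,\cdot)]$. Then $\partial_\beta g_\beta(s)=\operatorname{Cov}_{\beta'}(H,G(s,\cdot))$, and (2) gives $\|\partial_\beta g_\beta\|_\beta\lesssim\Xi$. By Jensen's inequality, $\|g_\beta\|_\beta\lesssim1$ and $\mathcal D_\beta(g_\beta)\lesssim\lambda$. So (1) yields

$$\frac d{d\beta}\|g_\beta\|_\beta^2=-\operatorname{Cov}_\beta(H,g_\beta^2)+2\mu_\beta(g_\beta\,\partial_\beta g_\beta)\lesssim\Xi.$$

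By (4) and the symmetry of $G$, the values of $\|g_\beta\|_\beta$ at the two rungs differ from $\sqrt{v_{j-1}}$ and $\sqrt{v_j}$ by $\lesssim\sqrt\lambda$. Integration completes the proof of Proposition 3. ∎

## 3 Disordered Planar Ferromagnets

Blocks must be large enough for (B) and small enough for (A), at every temperature. This calls for crossing estimates in a random environment. Such estimates are known near the critical point for disorder which vanishes with the system size [11], and interface scaling limits have been obtained for weak fixed disorder [12]. We need arbitrary disorder and all temperatures, but we can afford weaker bounds.

In 3.1 we treat dual correlations as a first-passage distance. In 3.2 we build crossings from it, adapting the geometric constructions of Tassion and of Köhler-Schindler and Tassion [13]. Conditions (B) and (A) follow in 3.3 and 3.4, and Theorem 2 is proved in 3.5. Until the end of 3.4, fix $\beta\in[1/N,\ell]$.

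### 3.1 The Dual Distance

In the Fortuin–Kasteleyn (FK) representation, a satisfied bond is open with probability $p_e=1-e^{-2\beta J_e}$. A dual bond is open when the bond it crosses is closed. For a dual graph $U$, let $\psi_U$ be the free FK measure with the dual parameters, and $\psi_U^S$ the measure with the set $S$ wired. I use the following standard facts [14].

- FK measures satisfy the FKG inequality, and increase with the wiring and with the bond parameters.
- Given the spins outside a set $V$, the bonds touching $V$ have the wired law conditioned on a decreasing event, namely that opposite boundary spins are not connected.
- In an FK measure, given all other bonds, the law of the dual bonds of a rectangle $U$ lies between $\psi_U$ and $\psi_U^{\partial U}$.
- Each dual bond is open with conditional probability at least $1-p_e\ge N^{-2}$.

In 3.1 and 3.2 we work on the infinite dual lattice, identified with $\mathbb Z^2$. All graphs used have at most $N^2$ vertices. Define

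$$d_U(x,y)=-\log\psi_U(x\leftrightarrow y).$$

By FKG this satisfies the triangle inequality. It decreases when $U$ grows, and it is at most $2\ell$ across a bond. For sets, take the minimum over pairs.

By the GHS inequality [15], a magnetization is subadditive in non-negative external fields. Apply this to the dual Ising model with an infinite field at each site of $S$. We get the Simon–Lieb type bound

$$\psi_U^S(x\leftrightarrow S)\le\sum_{y\in S}e^{-d_U(x,y)}.\tag{5}$$

It has two consequences. Suppose that $U\subset U'$ is attached to the rest of $U'$ only at $S$, with $x\in U$ and $y\notin U$. Then

$$d_U(x,S)\le d_{U'}(x,y)+2\ell.\tag{6}$$

If instead $U$ is attached only at two disjoint sets $A,A'$, then

$$\psi_{U'}(A\leftrightarrow A'\text{ in }U)\le2\sum_{x\in A,\,y\in A'}e^{-d_U(x,y)}\le e^{5\ell-d_U(A,A')}.\tag{7}$$

To see (7), first wire $A\cup A'$. Wiring $A$ and $A'$ separately changes the connection probability by a factor at most $2$. Now apply (5) twice.

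The *cost* of an increasing event $\mathcal A$ in a rectangle $U$ is the random variable $Y=-\log\psi_U(\mathcal A)$. Say that the event has *price* $q$ if

$$\mathbb E\,e^{Y/(q\ell)}\le e.$$

Prices obey three rules.

- They are preserved by lattice symmetries and by enlarging $U$.
- They add when events are intersected, by FKG and Hölder's inequality.
- Restricting a crossing to a shorter rectangle of the same width adds at most $5$, by (7).

**Lemma 4.** *Let $A,A'$ be sets of vertices in a rectangle $U$, and suppose $\mathbb P\bigl(d_U(A,A')\le t\ell\bigr)\ge\delta>0$. Then $\{A\leftrightarrow A'\}$ has a price depending only on $t$ and $\delta$.*

*Proof.* As in first-passage percolation, we look for disjoint barriers. Put $D(x)=d_U(A,x)$ and $s=(t+10)\ell$, and suppose $d_U(A,A')>2ks$. For $j=0,2,\dots,2k-2$, let $U_j$ be the subgraph induced by $\{js\le D<(j+1)s\}$. Let $I_j$ and $O_j$ be its parts where $D\le js+2\ell$ and $D\ge(j+1)s-2\ell$.

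The layer $U_j$ is attached to the rest of $U$ only at $I_j\cup O_j$. Every path from $A$ to $A'$ joins $I_j$ to $O_j$ inside it. Moreover

$$d_{U_j}(I_j,O_j)\ge d_U(I_j,O_j)\ge s-4\ell.$$

By (7), the couplings in $U_j$ force $d_U(A,A')\ge(t+1)\ell$, whatever the other couplings are.

Two dual bonds that share a disorder variable lie on one plaquette, so the values of $D$ at their ends differ by at most $4\ell$. Our $k$ layers therefore use disjoint sets of independent variables. The van den Berg–Kesten–Reimer inequality [16] bounds the probability that an event has $k$ disjoint certificates by the $k$-th power of its probability. Thus

$$\mathbb P\bigl(d_U(A,A')>2ks\bigr)\le(1-\delta)^k.$$

The cost is at most $d_U(A,A')$, and the lemma follows. ∎

We can now define our substitute for a correlation length. Put $\Lambda=(2C_1+7)\ell$ and $\delta_0=(8e)^{-121}$. Call a dual site $z$ *bad at scale $a$* if

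$$d_U\bigl(z+[-a,a]^2,\ \partial U\bigr)\le\Lambda,\qquad U=z+[-2a,2a]^2.$$

Let $a_0$ be the least integer $a\in[1,L]$ for which this has probability at most $\delta_0$. If there is none, put $a_0=L$.

### 3.2 Crossing a Rectangle

**Proposition 5.** *If $1\le w\le a_0$ and $1\le b\le3w$, then crossing $[0,b]\times[0,w]$ from left to right has price $C\ell$.*

We use two events. Given a rectangle and a segment of length $h$ on its bottom side, an *arch of span $h$* is an open connected subgraph that touches the bottom on both sides of the segment, endpoints allowed.

A *cross of size $n$* is an open connected subgraph of $[-6n,6n]\times[-n,n]$ that touches each horizontal side both at an abscissa $\le-n/100$ and at one $\ge n/100$. In particular, a cross is an arch.

**(a) Arches give crossings.** Suppose that an arch of span $h$, in a rectangle of height $w$, has price $q$. Then crossing $[0,b]\times[0,w]$ has price $q\lceil b/h\rceil+5$.

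Indeed, place arches over consecutive segments covering $[0,b]$. To each component of their union assign the interval spanned by its points on the bottom line. By planarity these closed intervals are nested or disjoint. They cover $[0,b]$, so one of them contains it.

**(b) Crossings give crosses.** Suppose that the lengthwise crossing of a $6n\times2n$ rectangle has price $q$. Then a cross of size $n$ has price $3q+10$. It suffices to cross $[-3n,3n]\times[-n,n]$ horizontally and its two end squares vertically.

*Proof of Proposition 5.* We first show by induction that a cross of size $n=100^j$ has price $Cj$ whenever $7n<a_0$. For $j=1$, open a bounded number of bonds. For $j\ge2$ put $m=n/100$ and

$$U=[-m,6n]\times[-n,n],\qquad A=\{-m\}\times[-m/100,m/100].$$

The origin is bad at scale $7n$ with probability above $\delta_0$. Divide the boundary of its outer box into a bounded number of segments of length $m/50$. For one of them, the distance to the inner box is at most $\Lambda$ with probability at least $1/C$. Move this segment to $A$ by a lattice symmetry, with the outer box on its right. The inner box then lies outside $U$.

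Apply (6) in a rectangle that contains $U$ and the outer box and has its left side at abscissa $-m$. With probability at least $1/C$, the set $A$ is within $d_U$-distance $\Lambda+2\ell$ of the top, right or bottom side of $U$. Up to a reflection, the same holds for one of three targets.

*Case 1: the right side.* Lemma 4 and (b) give a cross of size $n$ with price $C$.

*Case 2: the segment $[-m,m]\times\{-n\}$.* Starting from this segment, apply (6) to

$$U_1=[-m,5m]\times[-n,-n+18m].$$

By Lemma 4, one of two connections in $U_1$ has price $C$: from the segment to the top side, or from the segment to the right side.

The first is a lengthwise crossing of an $18m\times6m$ rectangle, so (b) gives a cross of size $3m$. The second must intersect a connection of the mirror type about abscissa $2m$, because their endpoints interlace. Together they form an arch over $[m,3m]$.

In either case an arch of span at least $n/C$ and height at most $2n$ has price $C$. By (a) and (b), so does a cross of size $n$.

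*Case 3: the segment $[m,6n]\times\{-n\}$.* By Lemma 4 this connection has price $C$. Require it together with its three images under reflections in the axes. Require also one rotated cross of size $m$, in $[-m,m]\times[-6m,6m]$.

The path from $A$ stays in the half-plane of abscissas $\ge-m$. It starts between two points at which the small cross touches the boundary of that half-plane, and it ends outside the rectangle of the small cross. It must therefore meet the small cross. The same is true of the other three paths, and the union is a cross of size $n$.

Only one smaller cross was used, so the price increases by at most $C$. This completes the induction.

If $w\le700$, the proposition follows by opening a straight line. Otherwise take the largest $n=100^j$ with $7n<w$. Then $n\ge w/700$ and $j\le\ell$, and we apply (a) to the cross of size $n$. ∎

### 3.3 The Local Energy

Return to the torus. Put $K=\lceil20\ell\rceil$ and $r=(K+3)a_0$. For a bond $e$, let $u$ be an endpoint of its dual bond $e^*$, and choose the block as follows.

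- If $r>L/4$, let $B$ be the whole torus. Then (B) holds with $\epsilon=0$.
- If $r\le L/4$, let $B$ consist of the sites inside the dual square $Q=u+[-r,r]^2$.

In both cases the side of $B$ is at most $C\ell a_0$.

Consider the second case. On the coarse lattice $u+a_0\mathbb Z^2$, with diagonal steps allowed, at most $8^K$ self-avoiding paths of $K$ sites start at $u$. Each contains at least $K/121$ sites at mutual coarse distance at least $6$, and their badness events at scale $a_0$ are independent. So the probability that some such path is entirely bad is at most

$$8^K\delta_0^{K/121}=e^{-K}\le N^{-20}.$$

Outside this event, every dual path from $u$ to $\partial Q$ visits the inner box of a good site whose outer box lies in $Q$. It then leaves that outer box. By (5) and a union bound,

$$\psi_Q^{\partial Q}(u\leftrightarrow\partial Q)\le N^3e^{-\Lambda}.\tag{8}$$

The probability that $e=xy$ is open equals $p_e$ times the probability that $\sigma_x=\sigma_y$. Among all values of $\sigma_{B^c}$ it is largest for the plus boundary condition, by the second FK fact of 3.1. (This is a case of an inequality of Lebowitz [17].) The third fact bounds the torus measure from the other side. Hence

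$$\mu_\beta(H_e)-\mu_\beta(H_e\mid\sigma_{B^c})\le\frac{2J_e}{p_e}\Bigl[\psi_Q^{\partial Q}(e^*\text{ open})-\psi_Q(e^*\text{ open})\Bigr],$$

the case $J_e=0$ being trivial. Outside the cluster of $\partial Q$ the conditional law is free, and so is dominated by $\psi_Q$. The bracket is therefore at most the left side of (8). Since $J_e/p_e\le1+1/(2\beta)\le N$, we obtain (B) with

$$\epsilon=N^{-2C_1-2}.\tag{9}$$

### 3.4 The Thermalization of a Block

For (A) we use recursive bisection [9], with the coupling of Lubetzky and Sly [6].

**Lemma 6.** *Let $V=V_1\cup V_2$ and $S_i=V\setminus V_i$. Under the wired FK measure on the bonds touching $V_1$, let $\theta$ be the probability that no open path in $V$ joins $S_1$ to $S_2$. Then*

$$\mathcal V_V\le\frac2\theta\,(\mathcal V_{V_1}+\mathcal V_{V_2}).$$

*Proof.* Fix the spins outside $V$, and take two boundary conditions on $S_1$. Explore, one bond at a time, the cluster of $S_1$ inside $V$ in a wired sample. Reveal the same bonds for the two boundary conditions, using the same uniform random numbers. By FKG, a revealed bond that is closed in the wired sample is closed in the other two.

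At the end, the rest of $V$ is separated from the cluster by closed bonds. Its spins thus have the same conditional law for both boundary conditions. So the two laws of $\sigma_{S_2}$ are at total variation distance at most $1-\theta$.

Let $P_i$ be conditional expectation given $\sigma_{S_i}$. On functions of mean zero it follows that $\|P_1P_2P_1\|\le1-\theta$. Therefore

$$\|P_1+P_2\|\le1+\|P_1P_2\|\le2-\theta/2.$$

Averaging over the spins outside $V$ gives the claim. ∎

Start from $B$. As long as the longer side of the current region has $b\ge1000$ sites, cover that side by two intervals of $\lceil3b/4\rceil$ sites. The overlap has one component, or two if the side winds around the torus. We can arrange that each has width at least $b/5$.

In each component mark two transverse dual strips, at distance at least $b/10$ from each other and of width

$$w=\min(a_0,\lfloor b/100\rfloor).$$

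A dual open path along one strip in each component separates $S_1$ from $S_2$. When the region is the whole torus, these paths must wind around it.

Build each path in the usual way, from lengthwise crossings of overlapping rectangles of length at most $3w$ and transverse crossings of squares in their overlaps. Call these crossings *bricks*. We need at most $C(1+b/a_0)$ of them. Each has price $C\ell$ by Proposition 5, and each lies within distance $2$ of at most $C$ others. For any choice of strips, FKG gives

$$\log(1/\theta)\le\sum_{\text{bricks}}Y.$$

The terminal regions have a bounded number of sites. For them $\mathcal V_V\le N^C\mathcal D_\beta$, by comparison with the uniform measure. Iterating Lemma 6 gives (A) with

$$R=N^C\max\prod_i\frac4{\theta_i},\tag{10}$$

where the maximum is over the branches $B=V^{(0)}\supset V^{(1)}\supset\cdots$ of the recursion.

The longer side $b_i$ shrinks by a factor at least $5/4$ every two steps. So a branch has at most $C\ell$ steps, and all the blocks together have at most $N^5$ branches. Since $b_0\le C\ell a_0$, a branch uses at most

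$$C\sum_i(1+b_i/a_0)\le C\ell$$

bricks.

The two choices of strip now give us independence between scales. Fix a branch. The region $V^{(i+40)}$, if it exists, has side at most $b_i/50$. At step $i$ we can therefore choose strips at distance at least $4$ from it. Bricks whose steps differ by $40$ or more then depend on disjoint disorder variables.

Thus the bricks of the branch split into a bounded number of classes, each with independent costs. By Hölder's inequality and the definition of price,

$$\mathbb E\exp\Bigl(\frac1{C\ell^2}\sum_{\text{bricks}}Y\Bigr)\le e^{C\ell}.$$

By Markov's inequality the sum of the costs is at most $C\ell^3$, except with probability $N^{-20}$. A union bound over the branches in (10) gives

$$R=e^{C\ell^3}.\tag{11}$$

It remains to treat all temperatures at once. Apply 3.3 and the argument above at each $\beta=i/N\in[1/N,\ell]$. The total failure probability is below $N^{-10}$.

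On $[i/N,(i+1)/N]$ use the blocks chosen at $i/N$. Gibbs probabilities change by a factor at most $e^4$ on this interval, so (A) persists. The left side of (8) decreases with $\beta$, so (B) persists as well. On $[0,1/N]$ take the whole torus and compare with the uniform measure.

Inserting (9) and (11) in Proposition 3 gives $\tau\le4N^{2C_1}R$. This proves Theorem 1. ∎

### 3.5 Rare Clusters

We now prove Theorem 2. The obstruction is a loss of persistence, as in [4], produced here by many small isolated clusters. Constants in this subsection may depend on $\rho$.

Put $n=\lfloor c_1\ell\rfloor$ and $\kappa=\lfloor c_2n\rfloor$. A *dumbbell* is a pair of adjacent $n\times n$ squares of sites such that:

- all bonds leaving the pair are absent, and exactly one bond joins the two squares;
- the two columns facing each other have all their vertical bonds;
- each square has $\kappa$ bond-disjoint horizontal crossings and $\kappa$ bond-disjoint vertical crossings, which we fix and call *channels*.

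For $\rho>1/2$ and small $c_2$, the last property has probability tending to one [18, §11.3]. The other two prescribe $O(n)$ bonds. By independence and Harris's inequality, a given position holds a dumbbell with probability at least $e^{-Cn}$, which exceeds $N^{-1/4}$ if $c_1$ is small. So with probability tending to one there are $L$ disjoint dumbbells. Fix $L$ of them. They are independent under $\mu_\beta$.

A square has sign $+$ if it has a horizontal and a vertical channel made entirely of plus spins, and likewise for $-$. It has at most one sign, since such channels intersect. A dumbbell is *aligned* if its two squares have signs and these agree. Let $\mathcal P$ be the event that all $L$ dumbbells are aligned.

Flipping one square maps aligned configurations injectively to non-aligned ones, and changes the energy of one bond only. So a dumbbell is aligned with probability at most $(1+e^{-2\beta})^{-1}$. It follows that

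$$\mu_\beta(\mathcal P)\le e^{-N^{1/4}/2}\quad(\beta\le\ell/8),\qquad\mu_\beta(\mathcal P^c)\ge\tfrac12N^{-2}\quad(\beta\le\ell).\tag{12}$$

A given set of $j$ bonds is exactly the set of unsatisfied bonds of a dumbbell with probability at most $e^{-2\beta j}$. Hence, for $\beta\ge\ell/8$,

$$\mu_\beta(\text{at least }j\text{ of its bonds are unsatisfied})\le2\,(4n^2e^{-2\beta})^j.\tag{13}$$

A dumbbell with no unsatisfied bond is aligned. Taking $j=1$ gives $\mu_{\beta_*}(\mathcal P)\ge1/2$.

Suppose that a dumbbell has fewer than $\kappa-4$ unsatisfied bonds, and flip one spin. Each square has a horizontal and a vertical channel whose bonds are satisfied both before and after the flip. The flipped site is not on them, so the signs do not change. Let $\mathcal U$ be the set of configurations from which one flip can enter or leave $\mathcal P$. By (13),

$$\mu_\beta(\mathcal U)\le e^{-c\ell^2}\qquad(\beta\ge\ell/8).\tag{14}$$

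Call a rung *cold* if $\beta_k\ge\ell/8$, and *hot* otherwise. For any set of states $\mathcal A$, the gap is at most the equilibrium flux out of $\mathcal A$ divided by $\pi(\mathcal A)\pi(\mathcal A^c)$.

For Simulated Tempering, let $\mathcal A$ consist of the states with a cold rung and $\sigma\in\mathcal P$. Both $\mathcal A$ and its complement have probability at least $N^{-3}/2$. The flux by spin flips is bounded by (14). By reversibility, the flux to a hot rung is bounded by the first part of (12).

For Parallel Tempering, let $\mathcal A$ be the event that no cold copy is in $\mathcal P$. Then $\pi(\mathcal A)\le1/2$, and the copies remain independent given $\mathcal A$. Leaving by a flip requires the chosen cold copy to lie in $\mathcal U$, which has conditional probability at most $2N^2e^{-c\ell^2}$. Leaving by an exchange requires the last hot copy to lie in $\mathcal P$, which has probability at most $e^{-N^{1/4}/2}$.

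In both cases $\lambda\le e^{-c'\ell^2}$. ∎

### 3.6 More Comments

**The number of temperatures.** Every sample has an admissible ladder with

$$M\le1+\sqrt{2N\beta_*},$$

whatever its specific heat does. Put $E_k=\mu_k(H)$ and choose the rungs successively so that $(\beta_k-\beta_{k-1})(E_{k-1}-E_k)=1$, allowing a smaller last step. This product is the sum of the two relative entropies of adjacent measures, so Pinsker's inequality gives an overlap of at least $1/2$. The total drop in energy is at most $2N$, and Cauchy–Schwarz bounds $M$.

Square-root schedules of this kind are known [19]. Theorem 1 adds that they suffice for thermalization. At a fixed target temperature, the extra factor $N^{\alpha/2d\nu}$ in the estimate of [1] comes from spacing the rungs uniformly.

**The choice of algorithm.** Ferromagnets can be sampled in polynomial time by changing the representation [20]. Our bounds concern the generic algorithms of [1], which use only local flips and the total energy. Clusters and duality enter only in the proof.

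**What remains open.** For bounds uniform in the disorder and in $\beta_*\le\log N$, the best power of $\log N$ in the exponent lies between $2$ and $3$. Theorem 2 does not exclude a power law at fixed temperature, and I have not proved one. The constants here are far from practical values. The proof of Proposition 3 works in any dimension and without ferromagnetism, but I have verified its hypotheses only for planar ferromagnets. The random field models and spin glasses simulated in [1] are not covered.
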